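# Local and entanglement entropy of the interacting Fermi gas in multi-dimensional space at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions in $\mathbb R^d$, $d\ge2$, with a smooth repulsive pair potential of finite range and arbitrary strength. For every temperature $T>0$ and every chemical potential, we prove that the entropy of a large region conditioned on its complement equals a volume term minus a strictly positive surface integral, up to lower order. The local entropy and the entanglement entropy obey the corresponding Szegő–Widom formulas with one additional term, the mutual information with the distant exterior. Pure two-term formulas hold if and only if this term is of less than surface order. We prove that it is, at high temperature for any given density and at any temperature for small fugacity.

## 1 Introduction

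### 1.1 Physical background

For the free Fermi gas at temperature $T>0$, the entropy of a large region $\alpha\Lambda$ is $s|\Lambda|\alpha^d+\mathcal B\alpha^{d-1}+o(\alpha^{d-1})$. Its entanglement entropy (EE), defined as the mutual information with the complement, is $2\mathcal B\alpha^{d-1}+o(\alpha^{d-1})$. These results are due to Leschke, Sobolev and Spitzer [13] and Sobolev [20]. The coefficient $\mathcal B$ goes back to Widom [21], and its high-temperature behavior is the subject of [14]. All these works express the entropies as traces of functions of truncated Wiener–Hopf operators. This representation is lost as soon as the particles interact. We ask whether the formulas survive.

For interacting systems the volume term is classical [11]. At surface order there are upper bounds on the mutual information of lattice systems [22, 12, 23]. A local surface term has been postulated in the physics literature [8], surface entropies of classical Markov fields appear in [6], and geometric consequences of strong subadditivity are explored in [3].

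Two recent papers on quantum spin systems are close to ours. Kim, Yang and Lee [10] prove decay of the conditional mutual information for arbitrary regions above a threshold temperature, which localizes all entropy increments in that regime. Nishikawa and Kuwahara [18] prove the global Markov property at every temperature, and report independent proofs by I. H. Kim and T. H. Yang. The bounds in [10, 18] require bounded interactions and finite local dimension. We know of no earlier surface-order asymptotics for the von Neumann entropy of an interacting continuum quantum gas.

### 1.2 Gibbs states and entropies

Let $d\ge2$, and let $V\in C_c^\infty(\mathbb R^d)$ be even and non-negative. We choose the unit of length so that $V$ is supported in the open unit ball. On the fermionic Fock space over the torus $\mathbb T=(\mathbb R/\ell\mathbb Z)^d$, $\ell\in\mathbb N$, put
$$H=\sum_j(-\Delta_j-\mu)+\sum_{i<j}V(x_i-x_j),\qquad \omega_\ell=Z^{-1}e^{-\beta H},\qquad \beta=1/T .$$
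A *Gibbs state* $\omega$ is any weak$^*$ limit of $\omega_\ell$ along a sequence $\ell\to\infty$. Such limits exist, and we do not assume uniqueness. They are invariant under translations, under the inversion $x\mapsto-x$, and under gauge transformations. We write $\rho$ for the density and $z=e^{\beta\mu}$ for the fugacity.

For a bounded Borel set $A$, the *local entropy* $S(A)$ is the von Neumann entropy of the restriction of $\omega$ to the Fock space over $L^2(A)$. It is finite by Lemma 4.2. For disjoint sets put
$$S(A|B)=S(A\cup B)-S(B),\quad I(A:B)=S(A)-S(A|B),\quad I(A:C|B)=S(A|B)-S(A|B\cup C).$$
For unbounded $B$ we define $S(A|B)$ as the decreasing limit over bounded subsets of $B$. The EE of $A$ is $I(A:A^c)$. With the entropy density $s=\lim L^{-d}S([0,L)^d)$ it splits as
$$I(A:A^c)=F(A)+G(A),\qquad F(A)=S(A)-s|A|,\qquad G(A)=s|A|-S(A|A^c).\tag{1.1}$$
The terms $F$ and $G$ are the counterparts of the two traces that define the von Neumann EE in [14].

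### 1.3 Summary of the main results

Theorem 7.1 holds for all $T>0$, $\mu\in\mathbb R$ and $V$. It provides a continuous function $\sigma>0$ on the unit sphere such that, with $\mathcal B(\partial\Lambda)=\int_{\partial\Lambda}\sigma(\mathbf n_x)\,dx$,
$$S(\alpha\Lambda\,|\,\alpha\Lambda^c)=s|\Lambda|\alpha^d-\mathcal B(\partial\Lambda)\alpha^{d-1}+o(\alpha^{d-1}),\tag{1.2}$$
$$S(\alpha\Lambda)=s|\Lambda|\alpha^d+\mathcal B(\partial\Lambda)\alpha^{d-1}+J_\alpha+o(\alpha^{d-1}),\tag{1.3}$$
$$I(\alpha\Lambda:\alpha\Lambda^c)=2\mathcal B(\partial\Lambda)\alpha^{d-1}+J_\alpha+o(\alpha^{d-1}).\tag{1.4}$$
Here $J_\alpha=I(\alpha\Lambda:\alpha U^c)\ge0$, and $U$ is an arbitrarily large bounded region containing $\overline\Lambda$.

By Corollary 7.2, the local entropy and the EE obey pure surface formulas if and only if $J_\alpha=o(\alpha^{d-1})$. Theorem 7.3 verifies this condition for bounded density at high temperature, which is the fixed-density regime of [14], and for small fugacity at any temperature.

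Section 2 collects basic facts. Section 3 proves a surface formula for abstract submodular set functions, which takes the place of the Wiener–Hopf calculus. Sections 4 and 5 show that it applies to $G$ at every temperature. Section 6 estimates $J_\alpha$, and Section 7 contains the main results. The Appendix relates fugacity and density.

We write $B_R$ for the ball of radius $R$ about the origin, $\|\cdot\|_p$ for Schatten norms, and $\eta$ for the binary entropy function. A *cell* is a cube $Q_q=q+[0,1)^d$, $q\in\mathbb Z^d$, and $\mathcal N(E)$ is the number of cells meeting $E$. Constants $C,c>0$ never depend on $\ell$ or on the scaling parameter.

## 2 Basic definitions and basic facts

### 2.1 Conditions on the region

**Condition 2.1.** The set $\Lambda$ is bounded and open, and is locally the epigraph of a Lipschitz function. For some $\kappa>0$, its boundary is locally of class $C^{1,\kappa}$ outside a closed subset of zero area.

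We call such sets *admissible*. If $\Lambda$ and $U\supset\overline\Lambda$ are admissible, so is $U\setminus\overline\Lambda$.

### 2.2 Entropy inequalities for fermions

We use the notation of Section 1.2 also for mutually orthogonal subspaces $A,B,C$ of the one-particle space. The Jordan–Wigner isomorphism identifies the Fock space over $A\oplus B\oplus C$ with the tensor product of the three Fock spaces. Even operators belonging to $AB$, $B$ or $BC$ act on the corresponding factors. For even states, the restrictions to $A,B,C,AB,BC$ are the partial traces.

Hence strong subadditivity [16] and the triangle inequality hold as for spins, cf. [2]:
$$I(A:C|B)\ge0,\qquad |S(A|B)|\le S(A).\tag{2.1}$$
By the chain rule,
$$I(AA':CC'|B)\ge I(A:C|B),\qquad I(AA':CC'|B)\ge I(A:C|A'BC').\tag{2.2}$$
Let $\gamma$ be the one-particle density operator and $P$ the projection onto $A$. Subadditivity and $\eta(t)\le2\sqrt t$ give
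$$S(A)\le\operatorname{tr}\eta(P\gamma P)\le2\|\gamma^{1/2}P\|_1 .\tag{2.3}$$

### 2.3 Submodular set functions

Let $\Phi$ be a real function on bounded Borel sets with $\Phi(\emptyset)=0$. For disjoint sets put $\Phi(E|A)=\Phi(A\cup E)-\Phi(A)$. We call $\Phi$ *submodular* if $\Phi(E|A)$ is decreasing in $A$. The next lemma is a version of the standard chain-rule argument for the mean entropy.

**Lemma 2.2.** *Let $\Phi$ be translation invariant and submodular, with*
$$|\Phi(E|A)|\le C\big(\mathcal N(E)|E|\big)^{1/2}.\tag{2.4}$$
*In any orthonormal frame the limit $s_\Phi=\lim_{\mathbb N\ni L\to\infty}L^{-d}\Phi([0,L)^d)$ exists. Moreover:*

(a) *$\Phi(E|A)\ge s_\Phi|E|$ if $A\subset\{x_d<0\}$ and $E\subset\{x_d\ge0\}$;*

(b) *$\lim_{R\to\infty}\Phi(E|B_R\setminus E)\le s_\Phi|E|$.*

*Proof.* Order the dyadic cubes of side $2^{-k}$ lexicographically, starting with the last coordinate. For such a cube $Q$, let $\phi$ be the infimum of $\Phi(Q|W)$ over bounded subsets $W$ of the union of its predecessors. It does not depend on $Q$.

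Fill $[0,L)^d$ with the cubes in order. The increments are bounded, are at least $\phi$, and are close to $\phi$ far from the boundary. So $s_\Phi$ exists and $\phi=s_\Phi|Q|$.

If $E$ is a finite union of dyadic cubes, fill it in order. In (a) every increment is at least $\phi$. In (b) every increment has a limit that is at most $\phi$. General sets $E$ are approximated in measure, using (2.4). ∎

## 3 A surface formula for submodular set functions

For disjoint $X,Y$ put $I_\Phi(X,Y)=\Phi(X)+\Phi(Y)-\Phi(X\cup Y)$. If $\Phi$ is submodular, this quantity is non-negative and increasing in each argument, and
$$I_\Phi(X,Y\cup Y')\ge I_\Phi(X,Y)+I_\Phi(X,Y')-I_\Phi(Y,Y').\tag{3.1}$$

**Condition 3.1.**

1. $\Phi$ is submodular, and invariant under translations and inversion.
2. $\Phi$ satisfies (2.4) and $|\Phi(E|A)|\le C\mathcal N(\partial E)$.
3. For each $\delta>0$ we have $I_\Phi(X,Y)=o(L^{d-1})$ as $L\to\infty$, uniformly in bounded $X,Y$ with $\operatorname{diam}X\le L$ and $\operatorname{dist}(X,Y)\ge\delta L$.

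For each pair $\pm\mathbf n$ of unit vectors, fix two unit cubes $C^\pm$ on opposite sides of a common face in $\mathbf n^\perp$.

**Theorem 3.2.** *Under Condition 3.1 the limit*
$$2\sigma(\mathbf n)=\lim_{L\to\infty}L^{1-d}I_\Phi(LC^-,LC^+)\tag{3.2}$$
*exists and is continuous in $\mathbf n$. For every admissible $\Lambda$,*
$$\lim_{L\to\infty}L^{1-d}\Phi(L\Lambda)=\int_{\partial\Lambda}\sigma(\mathbf n_x)\,dx.\tag{3.3}$$

By (2.4) null sets are irrelevant, and we ignore them. Condition 3.1(2) gives $s_\Phi=0$ in every frame. So Lemma 2.2(a) yields
$$\Phi(A\cap\mathsf H)\le\Phi(A)\quad\text{for every half-space }\mathsf H.\tag{3.4}$$

### 3.1 Polyhedral regions

*Step 1: existence of (3.2).* The function $a(L)=L^{1-d}I_\Phi(LC^-,LC^+)$ is bounded for $L\ge1$. For $L\gg t$, place $N\sim\big(L/(1+\delta)t\big)^{d-1}$ translates $(X_j,Y_j)$ of $(tC^-,tC^+)$ inside $(LC^-,LC^+)$, along the common face and with gaps $\delta t$.

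Apply Condition 3.1(3) to the unions $\bigcup X_j$ and $\bigcup Y_j$, adding one cube at a time, and apply subadditivity to $\bigcup(X_j\cup Y_j)$. This gives
$$I_\Phi(LC^-,LC^+)\ge N\big(a(t)-\varepsilon_\delta(t)\big)t^{d-1},\qquad \varepsilon_\delta(t)\to0\ \text{ as }t\to\infty .$$
Hence $\liminf a\ge(1+\delta)^{1-d}\limsup a$ for all $\delta>0$, and the limit exists. The function $\sigma$ is even and bounded.

*Step 2: cutting by a hyperplane.* A *polyhedral set* is a finite union of convex polytopes with non-empty interior. On such sets let $\varphi(A)$ be the limit of $L^{1-d}\Phi(LA)$ along a fixed ultrafilter converging to $\infty$. Then $\varphi$ is submodular, is invariant under translations and inversion, and satisfies $|\varphi(A)|\le C|\partial A|$. Also, $I_\varphi(X,Y)=0$ if $X$ and $Y$ are at positive distance.

Let $A^\pm$ be polyhedral sets on opposite sides of a hyperplane with normal $\mathbf n$. Let $P^\pm$ be their intersections with the hyperplane. We claim that
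$$I_\varphi(A^-,A^+)=2\sigma(\mathbf n)\,|P^-\cap P^+|.\tag{3.5}$$
By Step 1 this holds for dilated translates of $(C^-,C^+)$. The set $P^-\cap P^+$ can be filled, up to arbitrarily small area, by the common faces of mutually separated small pairs of this kind contained in $(A^-,A^+)$. Additivity on separated sets and monotonicity give "$\ge$" in (3.5).

For the converse, take one large pair $B^\pm\supset A^\pm$ with common face $P$. Let $Y\subset B^+$ be a thin polyhedral layer at positive distance from $A^+$, whose base fills $P\setminus P^+$ up to area $\varepsilon$. By (3.1) and the lower bound,
$$2\sigma|P|=I_\varphi(B^-,B^+)\ge I_\varphi(B^-,A^+)+2\sigma\big(|P\setminus P^+|-\varepsilon\big).$$
So $I_\varphi(B^-,A^+)\le2\sigma|P^+|$. Next let $X\subset B^-$ be a thin layer at positive distance from $A^-$, whose base fills $P^+\setminus P^-$ up to area $\varepsilon$. In the same way,
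$$2\sigma|P^+|\ge I_\varphi(B^-,A^+)\ge I_\varphi(A^-,A^+)+2\sigma\big(|P^+\setminus P^-|-\varepsilon\big).$$
This proves (3.5).

*Step 3: formula (3.3) for polyhedral sets.* Put $\psi(A)=\varphi(A)-\int_{\partial A}\sigma$. By (3.5), $\psi$ is additive under cuts by hyperplanes. Refining a dissection by all its facet hyperplanes, we see that $\psi$ is finitely additive. It is invariant under translations and inversion, and $|\psi(A)|\le C|\partial A|$.

We show that $\psi=0$. The argument is a special case of McMullen's reciprocity for valuations [17]. For a parallelepiped $\Pi$ we have $n^d\psi(\Pi)=\psi(n\Pi)=O(n^{d-1})$, so $\psi(\Pi)=0$.

Write a simplex in affine coordinates as $\Delta=\{x_i\ge0,\ \sum x_i\le1\}$, and put
$$\Delta_k=\Big\{x\in[0,1]^d:k-1\le\sum x_i\le k\Big\},\qquad k=1,\dots,d.$$
Then $\Delta$ is tiled by translates of the sets $\Delta_k/n$. The $k$-th of them occurs
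$$\binom{n+d-k}{d}=\frac1{d!}\Big[n^d+d\Big(\frac{d+1}2-k\Big)n^{d-1}\Big]+O(n^{d-2})$$
times. The terms of order $n^d$ cancel in $\psi(\Delta)$, because $\sum_k\psi(\Delta_k/n)=0$. The terms of order $n^{d-1}$ cancel because $-\Delta_k$ is a translate of $\Delta_{d+1-k}$. Since $\psi(\Delta_k/n)=O(n^{1-d})$, we get $\psi(\Delta)=O(1/n)$. So $\psi$ vanishes on simplices, and hence on all polyhedral sets. As the ultrafilter was arbitrary, (3.3) follows for these sets.

*Step 4: continuity of $\sigma$.* Let $K$ be a centered box of thickness $t$ with two unit faces normal to $\mathbf n$. Then $\varphi(K)=2\sigma(\mathbf n)+O(t)$. If $\mathbf n'$ is close enough to $\mathbf n$, a rotated copy of $K$ with normal $\mathbf n'$ lies in $(1+t)K$. By (3.4), $\sigma(\mathbf n')\le\sigma(\mathbf n)+Ct$. The roles of $\mathbf n$ and $\mathbf n'$ can be exchanged.

### 3.2 Curved boundaries

Let $0<\varepsilon<1/20$. Near a regular boundary point, choose coordinates with origin at that point and with the outer normal as last axis. Let $P=[-h/2,h/2]^{d-1}$ and $Z=P\times[-h,h]$.

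For small $h$, the set $\Lambda\cap Z$ is the subgraph of a function $u$ with $|\nabla u|\le\varepsilon$. On each dyadic subcube of $P$ of side $2^{-k}h$, the function $u$ differs from its tangent at the center by at most $e_k=\varepsilon h2^{-k(1+\kappa)}$. Let $u_k^\pm$ be the piecewise affine functions formed by these tangents, shifted by $\pm3e_k$. Since $e_{k+1}\le e_k/2$,
$$u_k^-\le u_{k+1}^-\le u\le u_{k+1}^+\le u_k^+,\qquad |u_{k+1}^\pm-u_k^\pm|\le5e_k,\qquad u_0^\pm=\pm3\varepsilon h.$$

We first bound the cost of raising a subgraph over one subcube $P'$ of side $\lambda=2^{-k-1}h\ge1/L$. Suppose its top is raised from an affine function $v$ to an affine function $v'$, where $v\le v'\le v+5e_k$. Consider the sets $K\subset K'\subset K''$ over $P'$ with common bottom $v-\lambda/2$ and with tops $v$, $v'$ and $v+5e_k$. The set being raised contains $K$. By submodularity and (3.4), the increase of $\Phi(L\,\cdot)$ is at most
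$$\Phi(LK')-\Phi(LK)\le\Phi(LK'')-\Phi(LK).$$

The function $g(\tau)=\Phi\big(L\{x'\in P',\ 0<x_d-v(x')<\tau\}\big)$ is continuous by (2.4). It is concave by submodularity and translation invariance, and $g(0)=0$. Therefore
$$\Phi(LK'')-\Phi(LK)\le\frac{10e_k}{\lambda}\,g(\lambda/2)\le C\varepsilon2^{-k\kappa}(L\lambda)^{d-1}.$$

Sum this over the subcubes, and over the generations as long as $L\lambda\ge1$. The total is at most $C\varepsilon(Lh)^{d-1}$. In the last generation the gap between $u_k^\pm$ and $u$ has thickness $o(1)$ after scaling by $L$. By (2.4) it contributes $o(L^{d-1})$. Thus raising $u_0^-$ to $u$, or raising $u$ to $u_0^+$, increases $\Phi(L\,\cdot)$ by at most $C\varepsilon(Lh)^{d-1}$ for large $L$.

By Vitali's covering theorem, finitely many disjoint boxes $Z_j$ of this kind cover $\partial\Lambda$ up to area $\varepsilon$. We take them so small that $\sigma(\mathbf n_x)$ varies by at most $\varepsilon$ in each. Replace $u$ by $u_0^\pm$ in every $Z_j$, and call the resulting sets $\Lambda^\pm$. For large $L$,
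$$\Phi(L\Lambda^+)-C\varepsilon L^{d-1}\le\Phi(L\Lambda)\le\Phi(L\Lambda^-)+C\varepsilon L^{d-1}.$$

Cover the compact set $\partial\Lambda\setminus\bigcup\operatorname{int}Z_j$ by finitely many small open cubes of total boundary area at most $C\varepsilon$. Remove these cubes from $\Lambda^\pm$. By Condition 3.1(2) this changes $\Phi(L\Lambda^\pm)$ by at most $C\varepsilon L^{d-1}$. The remaining sets are polyhedral, since their boundaries lie in finitely many hyperplanes. Their surface integrals of $\sigma$ equal $\int_{\partial\Lambda}\sigma+O(\varepsilon)$.

All these constants are independent of $\varepsilon$. Step 3 and the limit $\varepsilon\to0$ complete the proof of Theorem 3.2. ∎

## 4 Reduction to finitely many modes

In Sections 4 and 5 the parameters $T$, $\mu$ and $V$ are arbitrary.

### 4.1 The momentum distribution

Let $e_\xi$ be the normalized plane waves on $\mathbb T$, and put $n(\xi)=\omega_\ell(a^*(e_\xi)a(e_\xi))$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

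**Lemma 4.1.** *For every $j\in\mathbb N$ we have $\ell^{-d}\sum_\xi\langle\xi\rangle^{2j}n(\xi)\le C_j$.*

*Proof.* Put $\Xi=\omega_\ell^{1/2}$, and let $\mathcal LY=YH-HY$ on the Hilbert–Schmidt operators. In an eigenbasis of $H$ one sees that $\langle A\Xi,e^{\beta\mathcal L}A\Xi\rangle=\omega_\ell(AA^*)$ for bounded $A$. Since $t\le e^t$, we get the following form of the energy–entropy inequality [19], valid for all $\lambda\in\mathbb R$:
$$\langle A\Xi,\mathcal LA\Xi\rangle\le\lambda\|A\Xi\|_2^2+\beta^{-1}e^{-\beta\lambda}\|A\|^2.\tag{4.1}$$

Let $\Psi_m(x_1,\dots,x_m)=a(x_m)\cdots a(x_1)\Xi$. The Schrödinger equation for the eigenfunctions of $H$ reads
$$(-\Delta-m\mu+W_m)\Psi_m=\mathcal L\Psi_m.\tag{4.2}$$
Here $W_m\ge0$ is the interaction of the $m$ particles with each other and with the remaining ones. For fixed $\ell$, the function $\Psi_m$ lies in the domains of $\Delta$, $W_m$ and $\mathcal L$, by the eigenfunction expansion.

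*Local particle numbers.* Let $N$ count the particles in $B_{d+1}$. Let $\chi$ be the periodization of $Ce^{-\langle x\rangle}$, with $C$ such that $\chi\ge1$ on this ball. Then $|\nabla\chi|\le\chi$ and $\|\chi\|_{L^2}\le C$. Put $\Psi'=\chi^{\otimes m}\Psi_m$. Pair (4.2) with $(\chi^{\otimes m})^2\Psi_m$ and take the real part:
$$\|\nabla\Psi'\|^2-m(1+\mu)\|\Psi'\|^2\le\langle\Psi',\mathcal L\Psi'\rangle .$$

The Fourier coefficients of $\Psi'$ are $A_\xi\Xi$, where $A_\xi$ is the product of the operators $a(\chi e_{\xi_i})$. So $\|A_\xi\|^2\le(C\ell^{-d})^m$. Apply (4.1) to each coefficient with $\lambda=|\xi|^2-m(1+\mu)-1$, and sum over $\xi$. The gradient terms cancel, leaving $\|\Psi'\|^2\le C_m$. This bounds the $m$-th factorial moment of $N$. So all moments of $N$ are bounded uniformly in $\ell$.

*Regularity.* Write $\Psi=\Psi_1$ and $W=W_1$. Pair the Fourier transform of (4.2) with $\hat\Psi(\xi)=a(e_\xi)\Xi$, and use (4.1) with $\lambda=|\xi|^2/2$:
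$$\big(\tfrac12|\xi|^2-\mu\big)n(\xi)\le n(\xi)^{1/2}\|\widehat{W\Psi}(\xi)\|_2+\beta^{-1}e^{-\beta|\xi|^2/2}.$$
Let $\|\cdot\|_{(j)}$ be the Sobolev norm of order $j$ on the cell $Q_0$. By translation invariance all cells contribute equally to the norms on $\mathbb T$. Hence
$$\|\Psi\|_{(j+2)}\le C\big(1+\|\Psi\|_{(j)}+\|W\Psi\|_{(j)}\big).$$

Decompose $\Psi=\sum_\nu\Psi^\nu$ orthogonally, according to the number $\nu$ of remaining particles in $B_{d+1}$. For $x\in Q_0$, the potential $W(x)$ and each of its derivatives is bounded by $C\nu$ on $\Psi^\nu$. Interpolation between Sobolev norms gives
$$\nu\|\Psi^\nu\|_{(j)}\le C\big(\|\Psi^\nu\|_{(j+1)}+\nu^{j+1}\|\Psi^\nu\|_{(0)}\big).$$
Also $\sum_\nu\nu^{2j+2}\|\Psi^\nu\|_{(0)}^2\le\omega_\ell(N^{2j+3})\le C$. So $\|W\Psi\|_{(0)}\le C$, and $\|W\Psi\|_{(j)}\le C(1+\|\Psi\|_{(j+1)})$ for $j\ge1$. By induction all the norms $\|\Psi\|_{(j)}$ are bounded, which is the claim. ∎

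### 4.2 A local basis

We use the smooth local cosine basis of Coifman and Meyer [4]. It is an orthonormal basis $b_i$ of $L^2(\mathbb R^d)$, indexed by *modes* $i=(q,k)\in\mathbb Z^d\times\mathbb N^d$. Each $b_i$ is the translate by the *site* $q$ of a fixed $C_c^\infty$ window multiplied by $\prod_j\cos(\pi(k_j-\frac12)x_j)$. Periodization gives a basis on $\mathbb T$. For every $p$,
$$\|b_i\|_\infty\le C,\qquad\|\nabla b_i\|\le C|k|,\qquad|\hat b_i(\xi)|\le C_p\langle\xi\rangle^p|k|^{-p}.$$
So Lemma 4.1 implies
$$n_i:=\langle b_i,\gamma b_i\rangle\le C_p|k|^{-p}\quad\text{for every }p,\tag{4.3}$$
both for $\omega_\ell$ and for $\omega$.

**Lemma 4.2.** *For a subspace $A$ with projection $P$, and every $p$,*
$$S(A)\le C_p\sum_{i=(q,k)}\|Pb_i\|\,|k|^{-p}.\tag{4.4}$$
*For bounded Borel sets $E$ we have $S(E)\le C(\mathcal N(E)|E|)^{1/2}$, and $S(E)$ is the limit of the corresponding entropies of $\omega_\ell$. Moreover $\rho>0$.*

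*Proof.* Combine (2.3) and (4.3) with $\|\gamma^{1/2}P\|_1\le\sum_i n_i^{1/2}\|Pb_i\|$ to get (4.4). The bound on $S(E)$ follows by the Schwarz inequality.

By (2.1), (4.4) and dominated convergence, $S(E)$ is approximated by the entropies of finite-dimensional subspaces of $L^2(E)$, uniformly in $\ell$. This gives the convergence.

Consider trial states in which separated cells are either empty or singly occupied. They show that $\ln Z\ge c\ell^d$. On the other hand, with $\rho_\ell=\sum_kn_{0,k}$,
$$\ln Z=S(\mathbb T)-\beta\omega_\ell(H)\le\ell^d\Big(2\sum_k\min\{\rho_\ell,C|k|^{-4d}\}^{1/2}+\beta|\mu|\rho_\ell\Big).$$
So $\rho_\ell$ stays away from zero. By (4.3), $\rho_\ell\to\rho$. ∎

In this basis, $H$ is a sum of monomials of degree two and four in the operators $a^*(b_i)$ and $a(b_i)$. The quadratic coefficients are bounded by $C|k||k'|$, and the quartic ones by $C$. Fix $r$ so large that $b_{q,k}$ is supported in $q+B_r$, and the sites of each monomial are at mutual distance at most $r$.

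For a finite set $M$ of modes on $\mathbb T$, let $H_M$ be the sum of the monomials involving only modes in $M$. On the Fock space over $M$, this is the compression of $H$. We identify sets of modes with their spans. For any set $D$ of modes put $w(D)=\sum_{(q,k)\in D}|k|^{-37d}$.

**Lemma 4.3.** *In the state $\omega_\ell$ we have $S(M^c)\le Cw(M^c)$ and*
$$\beta\omega_\ell(H_M)+\ln\operatorname{tr}e^{-\beta H_M}\le S(M)+Cw(M^c).\tag{4.5}$$

*Proof.* The first bound is (4.4). In a normally ordered monomial, any factor can be anticommuted to an outer position. So its expectation is at most $\min_in_i^{1/2}$ in modulus, the minimum running over its modes.

By (4.3), the expansion of $\omega_\ell(H)$ therefore converges absolutely, and $|\omega_\ell(H)-\omega_\ell(H_M)|\le Cw(M^c)$. The min–max principle gives $\operatorname{tr}e^{-\beta H_M}\le Z$. Finally, $\beta\omega_\ell(H)+\ln Z=S(\mathbb T)\le S(M)+S(M^c)$. ∎

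The next bound adapts the free-energy argument of [22].

**Lemma 4.4.** *$I(A:A^c)\le C\mathcal N(\partial A)$ for every bounded Borel set $A$.*

*Proof.* By Lemma 4.2 it suffices to work on $\mathbb T$. Let $D$ consist of the modes with $\operatorname{dist}(q,\partial A)\le r$, so that $w(D)\le C\mathcal N(\partial A)$. The other modes form two sets $M_1$ and $M_2$, supported in $A$ and $A^c$ respectively. No monomial involves both.

For finite $M_j'\subset M_j$, Gibbs' variational principle gives
$$S(M_j')\le\beta\omega_\ell(H_{M_j'})+\ln\operatorname{tr}e^{-\beta H_{M_j'}}.$$
Add these two inequalities, use (4.5), and let $M_j'\uparrow M_j$. We get $I(M_1:M_2)\le Cw(D)$.

The subspaces $L^2(A)\ominus M_1$ and $L^2(A^c)\ominus M_2$ lie in the span of $D$. By (4.4) their entropies are at most $Cw(D)$. Now (2.1) completes the proof. ∎

## 5 Bounds on the conditional mutual information

### 5.1 An entropy inequality for Trotter products

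**Lemma 5.1.** *Let $A,B,C$ be finite-dimensional quantum systems. Let $H_0,\dots,H_{2m+1}$ be self-adjoint, with $[H_j,H_{j'}]=0$ for $|j-j'|\ge2$. Suppose that $H_0$ acts on $AB$, that $H_{2m+1}$ acts on $BC$, and that the others act on $B$. Let $H_e$ and $H_o$ be the sums over even and odd $j$, and put $\theta=\beta/2m$. Then every state $\varrho$ on $ABC$ satisfies*
$$S(AB)+S(BC)-S(B)\le\beta\varrho(H_e+H_o)+2m\ln\big\|e^{-\theta H_e}e^{-\theta H_o}\big\|_{2m}.$$

*Proof.* Let $X>0$ act on $AB$ and $Y>0$ on $BC$, and put $Y_B=\operatorname{tr}_CY$. Monotonicity of the relative entropy gives
$$S(BC)-S(B)\le\varrho(\ln Y_B-\ln Y).$$
The variational principle and the Golden–Thompson inequality give
$$S(AB)+\varrho(\ln X+\ln Y_B)\le\ln\operatorname{tr}_{AB}XY_B.$$
Adding these, we get
$$S(AB)+S(BC)-S(B)\le-\varrho(\ln X)-\varrho(\ln Y)+\ln\operatorname{tr}XY.\tag{5.1}$$

We apply (5.1) to $\varrho^{\otimes N}$. Let $P_j$ be the spectral projection of the sum of the $N$ copies of $H_j$ onto the values at most $N(\varrho(H_j)+\varepsilon)$. By the law of large numbers, $\varrho^{\otimes N}(P_j)\to1$. Let $P_e$ and $P_o$ be the products of the $P_j$ over even and odd $j$, and put $\Pi=(P_eP_o)^m$.

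Label the factors of $\Pi$ by $(j,t)$, where $t=1,\dots,2m$ numbers the layers from the left. If $j+t\le2m<j'+t'$ and $t'<t$, then $j'-j\ge2$, so the two factors commute. Hence $\Pi=\Pi_1\Pi_2$, where $\Pi_1$ collects the factors with $j+t\le2m$. The operator $\Pi_1$ acts on the copies of $AB$, and $\Pi_2$ acts on the copies of $BC$.

Put $X=\Pi_1^*\Pi_1$ and $Y=\Pi_2\Pi_2^*$. These are positive contractions whose expectations in $\varrho^{\otimes N}$ tend to $1$. Also $\operatorname{tr}XY=\|\Pi\|_2^2\ge1-o(1)$.

Use (5.1) with $X+\tau$ and $Y+\tau$, where $\tau=(\dim ABC)^{-N}$. Since $-\ln(X+\tau)\le(1-X)\ln(1/\tau)$, the first two terms on its right-hand side are at most $o(N)$. The last term is at most $\ln(\|\Pi\|_2^2+3)$.

Finally, Hölder's inequality and the definition of $P_j$ give
$$\|\Pi\|_2^2\le\|P_eP_o\|_{2m}^{2m}\le e^{\beta N[\varrho(H_e+H_o)+(2m+2)\varepsilon]}\,\big\|e^{-\theta H_e}e^{-\theta H_o}\big\|_{2m}^{2mN}.$$
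Take logarithms, divide by $N$, and let $N\to\infty$ and then $\varepsilon\to0$. ∎

Factorization into an operator on $AB$ and one on $BC$ is also the key idea of [18], where it is applied to the real-time evolution. The decay obtained below is much weaker than theirs. What we need from Lemma 5.1 is that it involves neither the local dimensions nor the norm of the last term.

### 5.2 Screening by a macroscopic layer

**Proposition 5.2.** *Fix $\delta>0$. Let $\operatorname{diam}X\le L$, and let $X^+$ be the open $\delta L$-neighborhood of $X$. For large $L$, the states $\omega_\ell$ satisfy*
$$I(X:\mathbb T\setminus X^+\,|\,X^+\setminus X)\le C_\delta L^{d-3/2}.$$

*Proof.* Put $R=\delta L$ and $D(q)=\operatorname{dist}(q,X)$. Let $A$ consist of the modes with $D(q)\le r$, let $C$ consist of those with $D(q)\ge R-r$, and let $B$ be the rest. Then $L^2(X)\subset A$ and $L^2(\mathbb T\setminus X^+)\subset C$. By (2.2) it suffices to bound $I(A:C|B)$.

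Let $M$ consist of the modes in $A\cup B$ with $|k|\le k_*:=L^{1/(24d)}$, together with the modes in $C$ with $|k|\le k_{**}$. For fixed $\ell$, take $k_{**}$ so large that
$$w(M^c)\le CL^dk_*^{-36d}=CL^{d-3/2}.$$
By (2.1) and (4.4), passing from $A,B,C$ to their intersections with $M$ changes $I(A:C|B)$ by at most $Cw(M^c)$.

Distribute each monomial equally among its sites. This gives $H_M=\sum_qh_q$, where $h_q$ is even and self-adjoint and involves only sites within distance $r$ of $q$. If $h_q$ involves no mode of $C$, then
$$\|h_q\|\le h_*:=Ck_*^{4d}=CL^{1/6}.$$

Let $m$ be the largest integer with $3r(2m+1)+4r\le R$. For $j\le2m$, let $H_j$ be the sum of the $h_q$ with $3rj\le D(q)<3r(j+1)$. Let $H_{2m+1}$ be the sum of the remaining terms. These operators satisfy the hypotheses of Lemma 5.1. The terms of $H_e$, and all terms sharing a mode with $H_e$, have norm at most $h_*$. There are at most $CL^d$ of them.

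The operator $U(t)=e^{-tH_e}e^{-tH_o}$ solves $U'=-K(t)U$, where
$$K(t)=H_e+e^{-tH_e}H_oe^{tH_e}=H_M-t[H_e,H_o]+E(t).$$
Counting overlapping terms in nested commutators gives $\|\operatorname{ad}_{H_e}^nh_q\|\le n!\,C^nh_*^{n+1}$ for $n\ge1$. Since $\theta=\beta/2m\le C/L$, we obtain for $0\le t\le\theta$ and large $L$
$$\|E(t)\|\le CL^d\theta^2h_*^3\le CL^{d-3/2}.$$
The commutator is anti-Hermitian, so $\operatorname{Re}K(t)\ge H_M-CL^{d-3/2}$.

The operator $U(\theta)$ is the limit of products of $N$ factors of the form $e^{-(\theta/N)\operatorname{Re}K(t_i)}$ times a unitary. Hölder's inequality, with exponent $2mN$ for each factor, yields
$$2m\ln\|U(\theta)\|_{2m}\le\ln\operatorname{tr}e^{-\beta H_M}+CL^{d-3/2}.$$
Insert this into Lemma 5.1, subtract $S(M)$, and use (4.5). ∎

### 5.3 A lower bound

The following argument iterates a recovery map, as in Li and Winter [15]. Anticommutation supplies the required monogamy.

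**Lemma 5.3.** *Consider a gauge-invariant state $\varrho$ of two fermionic modes $x,y$ and finitely many further modes $E$. If $|\varrho(a_x^*a_y)|=t>0$, then $I(x:y|E)\ge c(t)>0$, with $c(t)$ independent of $E$.*

*Proof.* Choose Majorana operators $c_x,c_y$ with $\varrho(ic_xc_y)=2t$. By the Fawzi–Renner theorem [5], there is a channel $\mathcal R$ from $E$ to $Ey$ with
$$\|\varrho_{xEy}-\mathcal R(\varrho_{xE})\|_1\le\varepsilon:=2I(x:y|E)^{1/2}.$$
The state is even, so we may average $\mathcal R$ with its conjugate by parity. Then $\mathcal R^*$ maps odd operators to odd operators. In the Jordan–Wigner order $x,E,y$, we have $ic_xb=\tilde c\otimes b$ for all odd $b$ on $Ey$, with a fixed self-adjoint unitary $\tilde c$.

Define odd self-adjoint operators on $E$ by $b_0=0$ and $b_k=\mathcal R^*(c_y+b_{k-1})$. Since $(c_y+b_{k-1})^2=1+b_{k-1}^2$, induction gives $\|b_k\|\le\|c_y+b_{k-1}\|\le\sqrt k$. Moreover,
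$$\varrho(ic_xb_k)\ge2t+\varrho(ic_xb_{k-1})-\varepsilon\sqrt k.$$
Hence $\sqrt k\ge2tk-\varepsilon k^{3/2}$. For $k=\lceil t^{-2}\rceil$ this forces $\varepsilon\ge t/\sqrt k$. ∎

## 6 High-temperature analysis

Let $X_L=[-L,L)^d$ for $L\in\mathbb N$. We consider two regimes:

- (A) $a>0$ is given, $z\le a\beta^{d/2}$, and $\beta$ is small.
- (B) $\beta$ is given and $z$ is small. Here we put $a=1$, so that again $z\le a\beta^{d/2}$.

**Proposition 6.1.** *In both regimes, $I(X_L:X_{5L}^c)=O(L^{-p})$ for every $p$.*

The proof combines the Feynman–Kac representation, as in Ginibre [7], with an inclusion–exclusion expansion of the Gibbs operator, in the spirit of Hastings [9].

### 6.1 Expansion in active cells

Two cells are *adjacent* if their closures meet. For a set $\Gamma$ of cells, let $\overline\Gamma$ consist of $\Gamma$ and all adjacent cells.

Given a set $\Omega$ of *active* cells in $\mathbb T$, modify $H$ in two ways. Impose Dirichlet conditions on the boundary of every inactive cell, and keep the interaction only between particles in active cells. Call the resulting unnormalized Gibbs operator $\mathcal G_\Omega$. It is a tensor product over the connected components of $\Omega$ and the inactive cells. Each inactive cell contributes a free Gibbs operator with trace in $[1,e^a]$.

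For $S\subset\Gamma$, let $\mathcal G_S^\Gamma$ be the factor of $\mathcal G_S$ on the Fock space over $\Gamma$. Put
$$D_\Gamma=\sum_{S\subset\Gamma}(-1)^{|\Gamma\setminus S|}\mathcal G_S^\Gamma .$$
This operator factorizes over the components of $\Gamma$. Möbius inversion therefore gives, for $q\in\Omega$,
$$\mathcal G_\Omega=\mathcal G_{\Omega\setminus\{q\}}+\sum_{\substack{q\in\Gamma\subset\Omega\\ \Gamma\text{ connected}}}D_\Gamma\otimes\mathcal G^{\Gamma^c}_{\Omega\setminus\overline\Gamma}.\tag{6.1}$$

**Lemma 6.2.** *Let $\varepsilon_0>0$. If $\beta$ is small enough in regime (A), or $z$ is small enough in regime (B), then $\|D_\Gamma\|_1\le\varepsilon_0^{|\Gamma|}$ for all $\Gamma$ and all large $\ell$.*

*Proof.* For $S\subset\Gamma$ put $D_S'=\sum_{S'\subset S}(-1)^{|S\setminus S'|}(\mathcal G^\Gamma_{S'})^{1/2}$. Möbius inversion gives
$$D_\Gamma=\sum_{S_1\cup S_2=\Gamma}D'_{S_1}D'_{S_2}.\tag{6.2}$$

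The kernel of $(\mathcal G_{S'}^\Gamma)^{1/2}$ is an antisymmetrized integral over Brownian paths of duration $\beta/2$, with a factor $z^{1/2}$ per path. Let $S_0$ be the set of cells whose boundary is met by some path. The weight of the paths is
$$1[S_0\subset S']\prod_{\{q,q'\}\subset S'}(1+f_{qq'}).$$
The product runs over pairs of adjacent or equal cells. Here $f_{qq'}=e^{-u_{qq'}}-1$, and $u_{qq'}\ge0$ is the time-integrated interaction between particles in the two cells.

Expanding the product shows that the weight for $D_S'$ is $\sum_{\mathcal E}\prod_{\{q,q'\}\in\mathcal E}f_{qq'}$. The sum is over those sets $\mathcal E$ of pairs whose cells, together with $S_0$, make up exactly $S$. It has at most $C^{|S|}$ terms.

Let $\nu_q$ be the number of paths visiting $\overline{\{q\}}$, and let $\tau_q$ be the number meeting $\partial Q_q$. Then $|f_{qq'}|\le\min\{1,\beta\|V\|_\infty\nu_q^2\}$. Since a pair contains at most two cells, each term is at most
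$$\prod_{q\in S\setminus S_0}(\beta\|V\|_\infty)^{1/2}\nu_q\le\varepsilon^{|S|}\prod_{q\in S}e^{\lambda\tau_q+\lambda'\nu_q}.$$
Here $0<\varepsilon<1$ is arbitrary, $\lambda=\ln(1/\varepsilon)$ and $\lambda'=(\beta\|V\|_\infty)^{1/2}/\varepsilon$.

The last product is at most the product over the paths of $e^\phi$, where for a single path
$$\phi=\lambda\,\#\{q:\text{the path meets }\partial Q_q\}+\lambda'\,\#\{q:\text{the path visits }\overline{\{q\}}\}.$$
So the kernel of $D_S'$ is dominated by $(C\varepsilon)^{|S|}$ times that of the bosonic second quantization of the symmetric kernel
$$k(x,y)=z^{1/2}\int e^\phi\,d\mathbb W^{\beta/2}_{x,y},\qquad x,y\in\Gamma,$$
where $\mathbb W^{\beta/2}_{x,y}$ is the conditional Wiener measure. If $\|k\|^2\le\frac12$, it follows that
$$\|D_S'\|_2\le(C\varepsilon)^{|S|}\det(1-k^2)^{-1/2}\le(C\varepsilon)^{|S|}e^{\|k\|_2^2}.$$
The Schur test and the Schwarz inequality give
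$$\|k\|^2\le z\sup_x\mathbb E_xe^{2\phi},\qquad\|k\|_2^2\le Cz\beta^{-d/2}|\Gamma|\int_{Q_0}\mathbb E_xe^{2\phi}\,dx.$$

Let $\tau$ be the exit time from the unit ball. The probability that a path makes $n$ successive unit displacements is at most $e^{t\beta}(\mathbb Ee^{-t\tau})^n$, for every $t>0$. So the number of visited cells has all exponential moments, uniformly in $x$ and for bounded $\beta$.

Fix $\varepsilon$. In regime (B), small $z$ gives $\|k\|^2\le\frac12$ and $\|k\|_2^2\le|\Gamma|$. In regime (A), as $\beta\to0$ we have $z\to0$ and $\lambda'\to0$. Also $\phi\to0$ in probability for almost every $x$. By uniform integrability, $\|k\|^2\le\frac12$ and $\|k\|_2^2\le Ca|\Gamma|$ for small $\beta$, with $C$ depending only on $d$.

In both regimes, (6.2) gives $\|D_\Gamma\|_1\le(C\varepsilon e^{Ca})^{|\Gamma|}$ for small $\varepsilon$, with $C$ independent of $\varepsilon$. ∎

### 6.2 Proof of Proposition 6.1

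Put $\omega^\Omega=\mathcal G_\Omega/\operatorname{tr}\mathcal G_\Omega$ and $E=X_{2L}\cup(\mathbb T\setminus X_{5L})$. Define
$$\delta(q)=\max_\Omega\big\|(\omega^\Omega-\omega^{\Omega\setminus\{q\}})|_E\big\|_1.$$
Dirichlet partition functions increase with the domain. Therefore
$$r_\Gamma:=\operatorname{tr}\mathcal G^{\Gamma^c}_{\Omega\setminus\overline\Gamma}\big/\operatorname{tr}\mathcal G_\Omega\le e^{a|\overline\Gamma|}.$$
From (6.1) and its trace we get
$$\omega^\Omega-\omega^{\Omega\setminus\{q\}}=\sum_\Gamma r_\Gamma\Big[D_\Gamma\otimes\omega^{\Omega\setminus\overline\Gamma}|_{\Gamma^c}-(\operatorname{tr}D_\Gamma)\,\omega^{\Omega\setminus\{q\}}\Big].$$

If $\Gamma$ meets $E$, the bracket has trace norm at most $2\|D_\Gamma\|_1$. Otherwise its restriction to $E$ is $\operatorname{tr}D_\Gamma$ times the difference of two restricted states. Deactivating one cell at a time bounds its norm by $\|D_\Gamma\|_1\sum_{q'\in\overline\Gamma}\delta(q')$.

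Let $\Delta(q)$ be the distance from $q$ to $E$ in the adjacency graph, and put $\delta^*=\max_qe^{\Delta(q)}\delta(q)$. At most $C^n$ connected sets of size $n$ contain a given cell. For $\varepsilon_0$ small in terms of $a$ and $d$, Lemma 6.2 therefore gives
$$\delta^*\le\sum_{n\ge1}\big(Ce^{Ca}\varepsilon_0\big)^n\big(3^dn\,\delta^*+2\big)\le\tfrac12\delta^*+1.$$
So $\delta(q)\le2e^{-\Delta(q)}$.

Now deactivate the cells of $X_{3L+1}\setminus X_{3L}$. The resulting state is a product across this wall. Hence $\omega_\ell|_E$ is within $\varepsilon_L=CL^{d-1}e^{-L}$, in trace norm, of a product of states on $X_{2L}$ and $\mathbb T\setminus X_{5L}$.

Let $A$ be the set of modes whose support meets $X_L$. For large $L$ we have $L^2(X_L)\subset A\subset L^2(X_{2L})$. Let $A_0\subset A$ consist of the modes with $|k|\le L$. Its Fock space has dimension $\mathcal D$ with $\ln\mathcal D\le CL^{2d}$.

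The Alicki–Fannes inequality [1] states that, for two states at trace-norm distance $\varepsilon\le1$, the conditional entropies of a $\mathcal D$-dimensional system differ by at most $4\varepsilon\ln\mathcal D+2\eta(\varepsilon)$. Comparing with the product state, we get for $Y=\mathbb T\setminus X_{5L}$
$$I(X_L:Y)\le I(A_0:Y)+2S(A\setminus A_0)\le C\big(\varepsilon_LL^{2d}+\eta(\varepsilon_L)\big)+C_pL^{-p}.$$
The last term comes from (4.4). The bound is uniform in $\ell$, so it passes to $\omega$. ∎

## 7 Main results on the large-scale asymptotics

### 7.1 Case of an arbitrary temperature

**Theorem 7.1.** *Let $\omega$ be a Gibbs state at any $T>0$ and $\mu\in\mathbb R$. There is a continuous, even, strictly positive function $\sigma$ on the unit sphere such that (1.2), (1.3) and (1.4) hold as $\alpha\to\infty$, for all admissible $\Lambda$ and $U\supset\overline\Lambda$.*

*Proof.* By (2.1) and Lemma 4.2, the entropy $S$ satisfies the hypotheses of Lemma 2.2. So $s$ exists, and $F,G\ge0$. We verify Condition 3.1 for
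$$G(A)=s|A|+\lim_{R\to\infty}\big[S(B_R\setminus A)-S(B_R)\big].$$

Submodularity follows from that of $S$. The invariances hold because the limit does not depend on the exhaustion of $\mathbb R^d$.

Next, $G(E|A)=s|E|-S(E|(A\cup E)^c)$ lies between $-F(E)$ and $G(E)$. Hence $|G(E|A)|\le I(E:E^c)\le2S(E)$. Lemmas 4.2 and 4.4 now give Condition 3.1(2).

Finally,
$$I_G(X,Y)=\lim_{R\to\infty}I\big(X:Y\,|\,B_R\setminus(X\cup Y)\big).\tag{7.1}$$
Suppose $\operatorname{diam}X\le L$ and $\operatorname{dist}(X,Y)\ge\delta L$. For large $R$ the conditioning set contains $X^+\setminus X$. By strong subadditivity, the value of this conditional mutual information in the state $\omega_\ell$ is at most the quantity estimated in Proposition 5.2. Letting $\ell\to\infty$ and then $R\to\infty$ gives Condition 3.1(3).

Theorem 3.2 now yields (1.2). From the definitions,
$$F(\alpha\Lambda)=G\big(\alpha(U\setminus\overline\Lambda)\big)-G(\alpha U)+I(\alpha\Lambda:\alpha U^c).$$
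Apply Theorem 3.2 to $U\setminus\overline\Lambda$ and to $U$. The integrals over $\partial U$ cancel, and $\sigma$ is even, so (1.3) follows. Then (1.1) gives (1.4).

It remains to prove that $\sigma>0$. The operator $\gamma$ is a Fourier multiplier with integrable symbol. Its kernel is therefore continuous, and equals $\rho>0$ on the diagonal. So the normalized indicator functions $f^\pm$ of $tC^\pm$ satisfy $\langle f^-,\gamma f^+\rangle\ne0$ for some $t\in(0,1)$.

Place $\lfloor L\rfloor^{d-1}$ disjoint translates $(x_j,y_j)$ of this pair of modes along the common face of $LC^\pm$. For any finite-dimensional $E$ orthogonal to $L^2(LC^-\cup LC^+)$, the chain rule and (2.2) give
$$I(LC^-:LC^+|E)\ge\sum_jI\big(x_j:y_j\,|\,E,x_1,y_1,\dots,x_{j-1},y_{j-1}\big)\ge c\lfloor L\rfloor^{d-1}.$$
The last step is Lemma 5.3. By (4.4), the bound extends to the conditioning sets in (7.1). So (3.2) gives $\sigma(\mathbf n)>0$. ∎

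**Corollary 7.2.** *For a Gibbs state the following are equivalent.*

(a) *$J_\alpha=o(\alpha^{d-1})$ for one admissible pair $\Lambda$, $U$.*

(b) *There is a bounded measurable function $\sigma'$ such that, for all admissible $\Lambda$,*
$$S(\alpha\Lambda)=s|\Lambda|\alpha^d+\alpha^{d-1}\int_{\partial\Lambda}\sigma'(\mathbf n_x)\,dx+o(\alpha^{d-1}).$$

(c) *There is a bounded measurable function $\sigma'$ such that, for all admissible $\Lambda$,*
$$I(\alpha\Lambda:\alpha\Lambda^c)=2\alpha^{d-1}\int_{\partial\Lambda}\sigma'(\mathbf n_x)\,dx+o(\alpha^{d-1}).$$

*In that case both formulas hold with $\sigma'=\sigma$.*

*Proof.* For fixed $U$, the term $J_\alpha$ is increasing in $\Lambda$. Every admissible set lies in a dilated translate of any other. So (a) and Theorem 7.1 imply (b) and (c) with $\sigma'=\sigma$.

Conversely, assume (b) or (c). By Theorem 7.1, $j(\Lambda)=\lim\alpha^{1-d}J_\alpha$ exists and is a surface integral. It is non-negative and increasing in $\Lambda$. The unit cube $Q$ contains $n^d$ separated cubes of side $1/(2n)$. Hence $n^d(2n)^{1-d}j(Q)\le j(Q)$ for all $n$, which forces $j(Q)=0$. ∎

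### 7.2 Case of a high temperature or a small fugacity

**Theorem 7.3.** *For every $\rho_0>0$ there is a $T_0$, and for every $T>0$ there is a $\mu_0(T)$, with the following property. Let $\omega$ be a Gibbs state with either $T\ge T_0$ and $\rho\le\rho_0$, or $\mu\le\mu_0(T)$. Then for every admissible $\Lambda$, as $\alpha\to\infty$,*
$$S(\alpha\Lambda)=s|\Lambda|\alpha^d+\mathcal B(\partial\Lambda)\alpha^{d-1}+o(\alpha^{d-1}),$$
$$I(\alpha\Lambda:\alpha\Lambda^c)=2\mathcal B(\partial\Lambda)\alpha^{d-1}+o(\alpha^{d-1}),$$
*with $\mathcal B(\partial\Lambda)>0$ as in Theorem 7.1.*

*Proof.* By the Appendix, the first case falls under regime (A). The second is regime (B). Proposition 6.1 gives condition (a) of Corollary 7.2, with $\Lambda=(-1,1)^d$ and $U=(-10,10)^d$. ∎

### 7.3 Concluding remarks

1. For $V=0$, Sobolev's theorem [20] gives statement (b) of Corollary 7.2 for finite unions of separated cubes. This is all that the proof of (a) uses. So $J_\alpha=o(\alpha^{d-1})$ at every $T$, and $\mathcal B(\partial\Lambda)$ is Widom's coefficient from [13, 14].

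2. By (1.4), the EE conditioned on the distant exterior obeys an exact area law without any assumption on the phase:
$$I\big(\alpha\Lambda:\alpha(U\setminus\Lambda)\,\big|\,\alpha U^c\big)=2\mathcal B(\partial\Lambda)\alpha^{d-1}+o(\alpha^{d-1}).$$
Together with Lemma 4.4, this shows that the EE itself is of exact order $\alpha^{d-1}$ at every temperature.

3. For $V\neq0$ we do not prove $J_\alpha=o(\alpha^{d-1})$ outside the regimes of Theorem 7.3. A failure would mean that macroscopically separated regions share information in proportion to their surface area.

4. The function $\sigma$ is given by the limit (3.2) with $\Phi=G$. We have no closed formula for it when $V\ne0$, and we do not determine its behavior as $T\to\infty$. Rényi entropies of index different from one are not covered, since the method rests on strong subadditivity.

## Appendix: The fugacity for bounded density and large temperature

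Let $p(z)=\ell^{-d}\ln Z$ and $c_\beta=\ell^{-d}\operatorname{tr}e^{\beta\Delta}$, so that $c_\beta\to(4\pi\beta)^{-d/2}$ as $\ell\to\infty$. We use $V\ge0$ for an upper bound, and the free Gibbs state as a trial state for a lower bound:
$$zc_\beta\Big(1-\frac z2\Big)-\frac\beta2(zc_\beta)^2\int V\le p(z)\le zc_\beta .$$
Define $z_1$ by $z_1c_\beta=4\rho_0$. For small $\beta$ we get $p(z_1)\ge3\rho_0$ and $p(z_1/2)\le2\rho_0$.

The function $p$ is convex in $\ln z$, and its derivative is the density. So $\rho_\ell\ge\rho_0/\ln2>\rho_0$ for all $z\ge z_1$. Hence a Gibbs state with $\rho\le\rho_0$ has $z\le4\rho_0(4\pi\beta)^{d/2}$, which is regime (A).

## References

1. R. Alicki, M. Fannes, Continuity of quantum conditional information, *J. Phys. A* **37** (2004), L55.
2. H. Araki, H. Moriya, Equilibrium statistical mechanics of fermion lattice systems, *Rev. Math. Phys.* **15** (2003), 93.
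3. H. Casini, Geometric entropy, area, and strong subadditivity, arXiv:hep-th/0312238.
4. R. R. Coifman, Y. Meyer, Remarques sur l'analyse de Fourier à fenêtre, *C. R. Acad. Sci. Paris* **312** (1991), 259.
5. O. Fawzi, R. Renner, Quantum conditional mutual information and approximate Markov chains, *Commun. Math. Phys.* **340** (2015), 575.
6. H. Föllmer, M. Ort, Large deviations and surface entropy for Markov fields, *Astérisque* **157–158** (1988), 173.
7. J. Ginibre, Some applications of functional integration in statistical mechanics, in *Statistical Mechanics and Quantum Field Theory* (Les Houches 1970), Gordon and Breach, 1971.
8. T. Grover, A. M. Turner, A. Vishwanath, Entanglement entropy of gapped phases and topological order in three dimensions, arXiv:1108.4038.
9. M. B. Hastings, Solving gapped Hamiltonians locally, *Phys. Rev. B* **73** (2006), 085115.
10. A. D. Kim, T. H. Yang, J. Y. Lee, High-temperature Gibbs states are uniformly Markovian and trivial, arXiv:2611.26626.
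11. O. E. Lanford, D. W. Robinson, Mean entropy of states in quantum-statistical mechanics, *J. Math. Phys.* **9** (1968), 1120.
12. M. Lemm, O. Siebert, Thermal area law for lattice bosons, *Quantum* **7** (2023), 1083.
13. H. Leschke, A. V. Sobolev, W. Spitzer, Large-scale behaviour of local and entanglement entropy of the free Fermi gas at any temperature, *J. Phys. A* **49** (2016), 30LT04.
14. H. Leschke, A. V. Sobolev, W. Spitzer, Rényi entropies of the free Fermi gas in multi-dimensional space at high temperature, *Oper. Theory Adv. Appl.* **289** (2022), 477; arXiv:2201.11087.
15. K. Li, A. Winter, Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps, *Found. Phys.* **48** (2018), 910.
16. E. H. Lieb, M. B. Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy, *J. Math. Phys.* **14** (1973), 1938.
17. P. McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, *Proc. London Math. Soc.* **35** (1977), 113.
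18. H. Nishikawa, T. Kuwahara, Quantum thermal states are globally Markov at any temperature, arXiv:2612.29166.
19. H. Araki, G. L. Sewell, KMS conditions and local thermodynamical stability of quantum lattice systems, *Commun. Math. Phys.* **52** (1977), 103.
20. A. V. Sobolev, On Szegő formulas for truncated Wiener–Hopf operators, *Integr. Equ. Oper. Theory* **91** (2019).
21. H. Widom, Szegő's limit theorem: the higher-dimensional matrix case, *J. Funct. Anal.* **39** (1980), 182.
22. M. M. Wolf, F. Verstraete, M. B. Hastings, J. I. Cirac, Area laws in quantum systems: mutual information and correlations, *Phys. Rev. Lett.* **100** (2008), 070502.
23. A. Yousefi, A. T. Rezakhani, Exact high-temperature quantum area law, arXiv:2609.32329.
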